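\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent{\bf Proof}\hspace{0.2in}}
\newcommand{\qed}{\hfill\rule{.07in}{.1in}\par\vspace{1ex}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\col}{col}

\title{A short construction of versal unfoldings for linear retarded
functional differential equations}
\author{Claude}
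\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buono and LeBlanc proved that a linear retarded functional differential
equation (RFDE) can be perturbed by point delays so that its reduction to
a given finite-dimensional generalized eigenspace is unfolded
mini-versally. We give a short proof of this theorem in full generality.
One identity, obtained by integrating by parts, yields both the parameter
dependent reduction and the transversality needed for versality. The proof
uses no Jordan form, and the implicit function theorem is applied in finite
dimensions only. It also gives a closed formula for the unfolding in which
the adjoint eigenfunctions do not appear.
\end{abstract}

\section{Introduction}

The local bifurcations of an equilibrium of a retarded functional
differential equation (RFDE) are governed by finitely many eigenvalues. On
the corresponding generalized eigenspace, the linearized equation is an
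ordinary differential equation $\dot x=Bx$, where $B$ is a $c\times c$
matrix. Perturbing the RFDE perturbs $B$, but not freely. For a system of
$n$ equations, the columns of the perturbation must lie in the range of a
fixed $c\times n$ matrix $\Psi(0)$, and $n$ can be much smaller than $c$.
One would like to know whether all matrices near $B$ can nevertheless be
reached up to similarity.

This question belongs to Arnold's theory \cite{Ar}. An {\em unfolding} of
$B$ is an analytic family of matrices $\cB(\alpha)$, defined near
$0\in\CC^p$, with $\cB(0)=B$. It is {\em versal} if every unfolding
$A(\beta)$ of $B$ can be written near $\beta=0$ as
\[
A(\beta)=C(\beta)\,\cB(\phi(\beta))\,C(\beta)^{-1},
\]
with $C$ and $\phi$ analytic, $C(0)=I$ and $\phi(0)=0$. It is
{\em mini-versal} if, moreover, no versal unfolding has fewer parameters.
On the space $\Mat_{c\times c}$ of complex $c\times c$ matrices, put
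\[
\cT(Y)=[B,Y]=BY-YB,\qquad \delta=\operatorname{codim}\,\range(\cT).
\]
We recall Arnold's criterion, together with its standard proof.

\begin{prop}\label{arnold}
The unfolding $\cB(\alpha)$ is versal if and only if
\[
\Mat_{c\times c}=\range(\cT)+D\cB(0)\,\CC^p .
\]
Hence a versal unfolding has $p\geq\delta$, and it is mini-versal if
$p=\delta$.
\end{prop}
\proof
The condition says that $g(C,\alpha)=C\cB(\alpha)C^{-1}$ has surjective
derivative at $(I,0)$. Equivalently, $g$ has an analytic right inverse
$\sigma$ near $B$ with $\sigma(B)=(I,0)$. Given $\sigma$, take
$(C(\beta),\phi(\beta))=\sigma(A(\beta))$. Conversely, versality applied to
$A(\beta)=B+\beta$, $\beta\in\Mat_{c\times c}$, provides such a $\sigma$.
\qed

Faria and Magalh\~aes studied the parameter dependent reduction of RFDEs in
\cite{FMH}, and the realization of ordinary differential equations by RFDEs
in \cite{FMR}. Buono and LeBlanc \cite{BL} then answered the question
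above. Their main result \cite[Theorem 7.4]{BL} constructs a perturbation,
linear in $\delta$ parameters and made of finitely many point delays, whose
reduction is a mini-versal unfolding of $B$. Theirs is the only proof known
to us; the equivariant extension \cite{BL2} takes the theorem as its
starting point.

The proof in \cite{BL} has two substantial parts. The reduction is obtained
from the implicit function theorem in Banach spaces, using an enlarged
phase space, the spectrum of an extended generator, and an induction along
Jordan chains. Next, a complement of $\range(\cT)$ is found among the
matrices whose columns lie in the range of $\Psi(0)$. This part, which
takes up Section 6 and the Appendix of \cite{BL}, describes $\range(\cT)$
entry by entry in a Jordan basis and then runs a second induction.

We deduce both parts from the identity
\begin{equation}\label{key0}
Z=[B,(\Psi,u)]+\Psi(0)\bigl(\dot u(0)-\cL_0(u)\bigr)
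\quad\mbox{whenever}\quad \dot u=uB+\Phi Z,
\end{equation}
whose notation is explained in Section 2. If the two terms on the right
vanish, then $Z=0$; this gives the reduction (Section 3), and with it the
versality criterion of \cite{BL} (Section 4). On the other hand, the
differential equation for $u$ can be solved for every matrix $Z$; this
gives the complement (Section 5). The main theorem follows in Section 6,
and Section 7 contains examples. No result of \cite{BL} is used in the
proof, and from the theory of RFDEs we take only the textbook facts listed
in Section 2.

Several ingredients are known. The integration by parts behind
(\ref{key0}) is the Lagrange identity for Hale's bilinear form
\cite{Hale}; see \cite{Ni} for a recent account. In Section 3 we describe
an invariant subspace by a pair of matrices. This is the method of
{\em invariant pairs} for nonlinear eigenvalue problems, developed by
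Kressner \cite{Kr} and by Beyn, Effenberger and Kressner \cite{BEK}, where
the regularity of such pairs is treated with a different normalization.
Section 5 has a counterpart in linear systems theory \cite{HK}, described in
Remark \ref{control}. The delays are chosen as in \cite{FMR,BL}. Our
contribution is the use of (\ref{key0}) to replace both long arguments of
\cite{BL}, and the resulting formula (\ref{explicit}).

\section{Reduction of linear RFDEs}

Fix $\tau>0$, write $C_n=C([-\tau,0],\CC^n)$ and
$z_t(\theta)=z(t+\theta)$, and consider
\begin{equation}\label{fde}
\dot z(t)=\cL_0(z_t),\qquad
\cL_0(\varphi)=\int_{-\tau}^0 d\eta(\theta)\,\varphi(\theta),
\end{equation}
where the $n\times n$ matrix function $\eta$ has bounded variation. The
generator of the semiflow is $A_0\varphi=\dot\varphi$, defined on those
$C^1$ functions for which $\dot\varphi(0)=\cL_0(\varphi)$. For a continuous
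row vector function $\psi$ on $[0,\tau]$ and $\varphi\in C_n$, Hale's
bilinear form is
\[
(\psi,\varphi)=\psi(0)\varphi(0)-\int_{-\tau}^0\int_0^\theta
\psi(\xi-\theta)\,d\eta(\theta)\,\varphi(\xi)\,d\xi .
\]
The double integral is taken entry by entry, first in $\xi$. Operators act
on matrix functions column by column, and the form pairs rows with columns.

We use the following standard facts \cite[Chapter 7]{Hale},
\cite[Chapter 7]{HVL}. Let $\Lambda$ be a finite non-empty set of
eigenvalues of $A_0$. The sum $P$ of their generalized eigenspaces has
finite dimension $c$. If the columns of $\Phi$ form a basis of $P$, then
$A_0\Phi=\Phi B$ for a matrix $B$ with spectrum $\Lambda$, that is,
\begin{equation}\label{Phi}
\Phi(\theta)=\Phi(0)e^{B\theta},\qquad \dot\Phi(0)=\cL_0(\Phi).
\end{equation}
The adjoint equation has a dual basis, which is a $c\times n$ matrix
function $\Psi$ with
\begin{equation}\label{Psi}
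\dot\Psi=-B\Psi,\qquad
B\Psi(0)=\int_{-\tau}^0\Psi(-\theta)\,d\eta(\theta),\qquad
(\Psi,\Phi)=I .
\end{equation}

\begin{lemma}\label{keylem}
Every $C^1$ function $u:[-\tau,0]\to\Mat_{n\times c}$ satisfies
\begin{equation}\label{lagrange}
(\Psi,\dot u)=B(\Psi,u)+\Psi(0)\bigl(\dot u(0)-\cL_0(u)\bigr).
\end{equation}
In particular, if $\dot u=uB+\Phi Z$ with $Z\in\Mat_{c\times c}$, then
\begin{equation}\label{key}
Z=[B,(\Psi,u)]+\Psi(0)\bigl(\dot u(0)-\cL_0(u)\bigr).
\end{equation}
\end{lemma}
\proof
Since $\dot\Psi=-B\Psi$, the integrand in $(\Psi,\dot u)-B(\Psi,u)$ is the
$\xi$-derivative of $\Psi(\xi-\theta)\,d\eta(\theta)\,u(\xi)$. Therefore
\begin{align*}
(\Psi,\dot u)-B(\Psi,u)
&=\Psi(0)\dot u(0)-B\Psi(0)u(0)\\
&\quad-\Psi(0)\int_{-\tau}^0d\eta(\theta)\,u(\theta)
+\int_{-\tau}^0\Psi(-\theta)\,d\eta(\theta)\,u(0).
\end{align*}
The two terms containing $u(0)$ cancel by (\ref{Psi}), which proves
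(\ref{lagrange}). If $\dot u=uB+\Phi Z$, the left side of (\ref{lagrange})
equals $(\Psi,u)B+Z$.
\qed

\section{Reduction of parametrized families}

Let $\cL(\alpha):C_n\to\CC^n$ be bounded linear operators depending
analytically on $\alpha\in\CC^p$, with $\cL(0)=\cL_0$, and consider
\begin{equation}\label{fdep}
\dot z(t)=\cL(\alpha)(z_t).
\end{equation}
We continue the solution (\ref{Phi}) in $\alpha$, keeping its exponential
form.

\begin{prop}\label{reduction}
Near $\alpha=0$ there are unique analytic families
$V(\alpha)\in\Mat_{n\times c}$ and $\cB(\alpha)\in\Mat_{c\times c}$, with
$V(0)=\Phi(0)$ and $\cB(0)=B$, such that
$\Phi_\alpha(\theta)=V(\alpha)e^{\cB(\alpha)\theta}$ satisfies
\begin{equation}\label{pair}
\dot\Phi_\alpha(0)=\cL(\alpha)(\Phi_\alpha),\qquad (\Psi,\Phi_\alpha)=I .
\end{equation}
Moreover,
\begin{equation}\label{Balpha}
\cB(\alpha)=B+\Psi(0)\,[\cL(\alpha)-\cL_0](\Phi_\alpha).
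\end{equation}
\end{prop}
\proof
For $(V,M)\in\Mat_{n\times c}\times\Mat_{c\times c}$, put
$U(\theta)=Ve^{M\theta}$ and
\[
F(\alpha,V,M)=\bigl(\dot U(0)-\cL(\alpha)(U),\ (\Psi,U)-I\bigr)
\in\Mat_{n\times c}\times\Mat_{c\times c}.
\]
The map $F$ is analytic and vanishes at $(0,\Phi(0),B)$. There are as many
equations as unknowns, so the implicit function theorem applies once we
show that the derivative of $F$ in $(V,M)$ is injective at this point.

Let $(v,Z)$ be in its kernel, and let $u$ be the derivative of $U$ in the
direction $(v,Z)$. Thus $\dot u(0)=\cL_0(u)$ and $(\Psi,u)=0$.
Differentiating $U(0)=V$ and $\dot U=UM$ gives $u(0)=v$ and
$\dot u=uB+\Phi Z$. By (\ref{key}), $Z=0$. Hence $A_0u=uB$, and so
$\chi(A_0)u=u\chi(B)=0$, where $\chi$ is the characteristic polynomial of
$B$. The roots of $\chi$ belong to $\Lambda$, so the columns of $u$ belong
to $P$. Consequently $u=\Phi\,(\Psi,u)=0$, and $v=0$.

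Finally, $(\Psi,\dot\Phi_\alpha)=(\Psi,\Phi_\alpha)\cB(\alpha)=\cB(\alpha)$,
so (\ref{lagrange}) with $u=\Phi_\alpha$ gives (\ref{Balpha}).
\qed

If $x(t)=e^{\cB(\alpha)t}x(0)$, then $z(t)=V(\alpha)x(t)$ has
$z_t=\Phi_\alpha x(t)$, and it solves (\ref{fdep}) by (\ref{pair}). The
columns of $\Phi_\alpha$ therefore span an invariant subspace, on which
(\ref{fdep}) reduces to $\dot x=\cB(\alpha)x$.

\begin{rmk}
{\rm This is the same reduction as in \cite{BL}. There, $\cB(\alpha)$ is
defined by (\ref{Balpha}) with $\Phi+h(\alpha)$ in place of $\Phi_\alpha$,
where $h(\alpha)$ is the unique smooth solution of an equation
$N(\alpha,h)=0$ with $(\Psi,h)=0$ and $h(0)=0$. Put $U=\Phi+h$ and
$M=B+\Psi(0)[\cL(\alpha)-\cL_0](U)$. By (\ref{Phi}), the operator $N$ of
\cite[Proposition 4.1]{BL} can be written as
\[
N(\alpha,h)=\dot U-UM+X_0\bigl(\cL(\alpha)(U)-\dot U(0)\bigr),
\]
where $X_0(0)=I$ and $X_0(\theta)=0$ for $\theta<0$. It vanishes for
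$h=\Phi_\alpha-\Phi$, by (\ref{pair}) and (\ref{Balpha}).}
\end{rmk}

\section{Condition for versality}

The following terminology comes from \cite{BL}.

\begin{Def}
We call (\ref{fdep}) a {\em $\Lambda$-versal} or
{\em $\Lambda$-mini-versal unfolding} of (\ref{fde}) when $\cB(\alpha)$ is,
respectively, a versal or mini-versal unfolding of $B$.
\end{Def}

\begin{thm}\label{criterion}
Put $L_m=\partial\cL/\partial\alpha_m(0)$. The family (\ref{fdep}) is
$\Lambda$-versal if and only if
\begin{equation}\label{span}
\Mat_{c\times c}=\range(\cT)+
\operatorname{span}\{\Psi(0)L_m(\Phi):\ 1\leq m\leq p\}.
\end{equation}
If this holds and $p=\delta$, the family is $\Lambda$-mini-versal.
\end{thm}
\proof
The factor $\cL(\alpha)-\cL_0$ in (\ref{Balpha}) vanishes at $\alpha=0$, so
$\partial\cB/\partial\alpha_m(0)=\Psi(0)L_m(\Phi)$. Now apply Proposition
\ref{arnold}.
\qed

Written in coordinates, (\ref{span}) is the rank condition of
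\cite[Theorem 5.1]{BL}.

\section{Decomposition of {\boldmath $\Mat_{c\times c}$} by
{\boldmath $\Psi(0)$}}

The matrices $\Psi(0)L_m(\Phi)$ in (\ref{span}) are confined to the space
\[
\cR(\Psi(0))=\{\Psi(0)R:\ R\in\Mat_{n\times c}\}.
\]
We must show that this space contains a complement of $\range(\cT)$. For
$Z\in\Mat_{c\times c}$, define
\begin{equation}\label{RZ}
u_Z(\theta)=\int_0^\theta\Phi(\xi)\,Z\,e^{B(\theta-\xi)}\,d\xi,\qquad
R_Z=\Phi(0)Z-\cL_0(u_Z).
\end{equation}

\begin{prop}\label{decomp}
Let $\cW$ be any complement of $\range(\cT)$ in $\Mat_{c\times c}$. The
linear map $\cE_0:\cW\to\cR(\Psi(0))$ given by $\cE_0(Z)=\Psi(0)R_Z$ is
injective, and
\[
\Mat_{c\times c}=\range(\cT)\oplus\cE_0(\cW).
\]
\end{prop}
\proof
We have $\dot u_Z=u_ZB+\Phi Z$ and $\dot u_Z(0)=\Phi(0)Z$, so (\ref{key})
reads
\begin{equation}\label{congr}
Z=[B,(\Psi,u_Z)]+\Psi(0)R_Z .
\end{equation}
Thus $\cE_0(Z)\equiv Z$ modulo $\range(\cT)$, and $\cE_0$ takes a basis of
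$\cW$ to matrices whose classes form a basis of
$\Mat_{c\times c}/\range(\cT)$.
\qed

\begin{rmk}\label{control}
{\rm This contains \cite[Proposition 6.2]{BL}. By trace duality, the
equality $\Mat_{c\times c}=\range(\cT)+\cR(\Psi(0))$ means that $X=0$ is
the only matrix with $[B,X]=0$ and $X\Psi(0)=0$. In systems theory this is
a familiar property of completely reachable pairs, on which changes of
basis act freely; see \cite{HK}. Formula (\ref{congr}) gives the
decomposition itself, without passing through reachability or duality.}
\end{rmk}

\section{Construction of a {\boldmath $\Lambda$}-versal unfolding}

\subsection{Main result}

It remains to realize the complement by point delays. We need points
$\tau_0,\ldots,\tau_k\in[-\tau,0]$ such that the matrix obtained by
stacking the $\Phi(\tau_j)$ satisfies
\begin{equation}\label{rank}
\rank\,\col(\Phi(\tau_0),\ldots,\Phi(\tau_k))=c .
\end{equation}
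Their existence is known (see \cite{FMR} and \cite[Lemma 7.1]{BL}); we
include the argument.

\begin{lemma}\label{points}
Let $q=\rank\Phi(0)$. Any $\tau_0\in[-\tau,0]$ can be completed to a list
of distinct points which satisfies (\ref{rank}) with $k=c-q$.
\end{lemma}
\proof
By (\ref{Phi}), $\ker\Phi(\tau_0)$ has dimension $c-q$. Suppose that the
common kernel of $\Phi(\tau_0),\ldots,\Phi(\tau_j)$ contains a vector
$x\neq0$. The columns of $\Phi$ are independent functions, so
$\Phi(\tau_{j+1})x\neq0$ at some new point $\tau_{j+1}$, and adding this
point makes the common kernel smaller. After at most $c-q$ steps it is
zero. Any remaining points can be chosen freely.
\qed

Whenever (\ref{rank}) holds, the stacked matrix has a left inverse. In
other words, there are $c\times n$ matrices $G_j$ with
\begin{equation}\label{leftinv}
\sum_{j=0}^kG_j\Phi(\tau_j)=I .
\end{equation}
We can now prove the main theorem. With $k=c-q$ and the particular
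complement $\cW$ used in \cite{BL}, parts (a)--(c) are
\cite[Theorem 7.4]{BL}.

\begin{thm}\label{main}
Let $\cW$ be any complement of $\range(\cT)$, with basis
$\Omega_1,\ldots,\Omega_\delta$, and let $\tau_0,\ldots,\tau_k$ be any
points satisfying (\ref{rank}).
\begin{itemize}
\item[(a)] There is an injective linear map $\cE:\cW\to\cR(\Psi(0))$ with
$\Mat_{c\times c}=\range(\cT)\oplus\cE(\cW)$.
\item[(b)] For every such $\cE$, there are $n\times n$ matrices $A^m_j$
with
\begin{equation}\label{As}
\cE(\Omega_m)=\sum_{j=0}^k\Psi(0)A^m_j\Phi(\tau_j),\qquad
m=1,\ldots,\delta .
\end{equation}
\item[(c)] For every such $\cE$ and every solution of (\ref{As}), the
operators
\begin{equation}\label{family}
\cL(\alpha)=\cL_0+\sum_{m=1}^\delta\alpha_mL_m,\qquad
L_m(z)=\sum_{j=0}^kA^m_j\,z(\tau_j),
\end{equation}
define a $\Lambda$-mini-versal unfolding of (\ref{fde}).
\item[(d)] One such unfolding is given, in terms of (\ref{RZ}) and
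(\ref{leftinv}), by
\begin{equation}\label{explicit}
L_m(z)=R_{\Omega_m}\sum_{j=0}^kG_j\,z(\tau_j).
\end{equation}
\end{itemize}
\end{thm}
\proof
For (a), take the map $\cE_0$ of Proposition \ref{decomp}. For (b), write
$\cE(\Omega_m)=\Psi(0)R_m$ and set $A^m_j=R_mG_j$. In (c), the $\delta$
matrices $\Psi(0)L_m(\Phi)=\cE(\Omega_m)$ span a complement of
$\range(\cT)$, so Theorem \ref{criterion} applies. Part (d) is the case
$\cE=\cE_0$, $R_m=R_{\Omega_m}$.
\qed

Formula (\ref{explicit}) can be evaluated in any basis of $P$, and it does
not require $\Psi$. We next treat the three supplements to the main theorem
which are considered in \cite{BL}.

\subsection{Scalar equations}

\begin{cor}
Let $n=1$. Then $q=1$ and $\delta=c$. If $\tau_0,\ldots,\tau_{c-1}$ satisfy
(\ref{rank}), then
\begin{equation}\label{scalar}
\dot z(t)=\cL_0(z_t)+\sum_{j=0}^{c-1}\beta_j\,z(t+\tau_j)
\end{equation}
is $\Lambda$-mini-versal, and every family (\ref{family}) with these delays
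takes this form after an invertible linear change of parameters.
\end{cor}
\proof
By (\ref{Phi}), $\Phi(0)\neq0$, so $q=1$ and such points exist. The rows
$\Phi(\tau_j)$ form a basis of $\Mat_{1\times c}$, so the matrices
$\Psi(0)\Phi(\tau_j)$ span $\cR(\Psi(0))$. By Proposition \ref{decomp} and
Theorem \ref{criterion}, (\ref{scalar}) is $\Lambda$-versal, whence
$\delta\leq c$. In a basis where $B$ is upper triangular, $\cT$ maps upper
triangular matrices to strictly upper triangular ones, so
$\delta=\dim\ker\cT\geq c$. The change of parameters is
$\beta_j=\sum_m\alpha_mA^m_j$. It is invertible by (\ref{As}), because the
$\cE(\Omega_m)$ are independent.
\qed

\subsection{Change of basis}

Replace $\Phi$ and $\Psi$ by $\Phi S$ and $S^{-1}\Psi$, with $S$
invertible. By uniqueness in Proposition \ref{reduction}, $\Phi_\alpha$
becomes $\Phi_\alpha S$ and $\cB(\alpha)$ becomes $S^{-1}\cB(\alpha)S$. A
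family which is $\Lambda$-mini-versal in one basis is therefore
$\Lambda$-mini-versal in all of them.

\subsection{Real equations}

\begin{cor}
Suppose that $\eta$ is real and $\overline\Lambda=\Lambda$. Then the
operators (\ref{explicit}) can be chosen real, and with
$\alpha\in{\mathbb R}^\delta$ they give a real $\Lambda$-mini-versal
unfolding.
\end{cor}
\proof
The space $P$ is closed under conjugation, so we may take $\Phi$, and hence
$B$, real. The real part of $\Psi$ still satisfies (\ref{Psi}), so we may
take $\Psi$ real too. The $\Omega_m$ and $G_j$ can now be chosen real, and
then the $L_m$ are real. The proofs of Propositions \ref{arnold} and
\ref{reduction} apply to real matrices and real analytic maps. By
(\ref{congr}), each $\Psi(0)L_m(\Phi)$ differs from $\Omega_m$ by a
commutator $[B,Y]$ with $Y$ real, so (\ref{span}) holds over ${\mathbb R}$.
\qed

\section{Examples}

We apply (\ref{explicit}) to two equations which also serve as examples in
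\cite{BL}. The matrix units are denoted by $E_{ij}$.

\begin{examp}
{\rm The equation $\dot z(t)=z(t)-z(t-1)$ has a double eigenvalue at $0$.
For $\Lambda=\{0\}$ we have $\Phi(\theta)=(1,\theta)$ and $B=E_{12}$, and we
may take $\Omega_1=E_{21}$, $\Omega_2=E_{22}$. Then
\[
u_{\Omega_1}=\Bigl(\frac{\theta^2}{2},\frac{\theta^3}{6}\Bigr),\quad
u_{\Omega_2}=\Bigl(0,\frac{\theta^2}{2}\Bigr),\quad
R_{\Omega_1}=\Bigl(\frac12,-\frac16\Bigr),\quad
R_{\Omega_2}=\Bigl(0,\frac12\Bigr).
\]
With $\tau_0=0$ and $\tau_1=-1$, equation (\ref{leftinv}) gives
$G_0=(1,1)^T$ and $G_1=(0,-1)^T$. We obtain the real $\Lambda$-mini-versal
unfolding
\[
\dot z(t)=z(t)-z(t-1)+\frac{\alpha_1}{6}\bigl(2z(t)+z(t-1)\bigr)
+\frac{\alpha_2}{2}\bigl(z(t)-z(t-1)\bigr).
\]}
\end{examp}

\begin{examp}
{\rm Suppose that $\Lambda$ consists of simple eigenvalues $\lambda_m$,
with eigenfunctions $e^{\lambda_m\theta}v_m$. In this basis $B$ is
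diagonal, and we may take $\Omega_m=E_{mm}$. Only the $m$-th column of
$u_{\Omega_m}$ is non-zero, and it equals $\theta e^{\lambda_m\theta}v_m$.
Hence
\[
L_m(z)=\Delta'(\lambda_m)v_m\,\ell_m(z),\qquad
\Delta(\lambda)=\lambda I-\int_{-\tau}^0e^{\lambda\theta}\,d\eta(\theta),
\]
where $\ell_m(z)$ is the $m$-th component of $\sum_jG_jz(\tau_j)$.

For instance, the $1:2$ resonant system
\[
\dot z_1(t)=z_2(t),\qquad
\dot z_2(t)=-\tfrac52\,z_1(t)-\tfrac32\,z_1(t-\pi)
\]
has the simple eigenvalues $\lambda_m\in\Lambda=\{\pm i,\pm2i\}$, with
$v_m=(1,\lambda_m)^T$. Put $\varepsilon_m=e^{-\pi\lambda_m}=\pm1$. The
functional
\[
\ell_m(z)=\tfrac14\,(1,\ \lambda_m^{-1})
\bigl(z(0)+\varepsilon_mz(-\pi)\bigr)
\]
equals $1$ on the $m$-th eigenfunction and $0$ on the other three, which is
(\ref{leftinv}). A complex $\Lambda$-mini-versal unfolding is therefore
given by
\[
L_m(z)=\begin{pmatrix}1\\ \lambda_m-\frac{3\pi}{2}\varepsilon_m
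\end{pmatrix}\ell_m(z),\qquad m=1,\ldots,4 .
\]}
\end{examp}

\end{document}
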